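\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathds{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hpi}{\widehat{\pi}}

\begin{document}

\title{Hilbert space embeddings of decomposability tests of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability on a product of $n$ spaces is decomposable if its variables fall into two independent groups. The Lancaster and Streitberg interactions do not characterize this property, and the available kernel tests for it examine all $2^{n-1}-1$ bipartitions. We prove that the entanglement entropy of the kernel mean embedding is a submodular function of the bipartition which, for a natural class of product kernels, is equivalent to $\mathrm{HSIC}\cdot\log(e/\mathrm{HSIC})$ with absolute constants. This gives a test of decomposability that runs in polynomial time, is valid in finite samples, is consistent against every alternative and is minimax optimal in the kernel distance, with constants that depend neither on $n$ nor on the dimensions. The same procedure recovers the finest factorization. We also prove a converse of Streitberg's theorem, and show that the least order of a nonnegative criterion for decomposability that has an unbiased estimator is exactly $2n$.
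\end{abstract}
\keywords{Independence tests; Streitberg interaction; Kernel mean embedding; Submodular functions; Minimax testing}
\subjclass[2020]{46E22; 62G10; 62H15; 62H20; 90C27}

\maketitle

\tableofcontents

\section{Introduction}

For two random variables, independence can be decided by a single nonnegative number, such as the Hilbert Schmidt Independence Criterion (HSIC) \cite{Gretton2005} or the distance covariance \cite{Szekely2007}. The same is true for the joint independence of $n$ variables \cite{Boettcher2019, Pfister2018}. Rejecting joint independence says little, however, since one dependent pair is enough for it. To conclude that all $n$ variables interact, we have to exclude that their law $P$ is \emph{decomposable}, that is, that $P=P_{A}\times P_{A^{c}}$ for some nonempty proper subset $A$ of $\{1,\ldots,n\}$.

The Lancaster interaction \cite{Lancaster1969} and its correction $\Sigma[P]$ by Streitberg \cite{Streitberg1990} are the classical tools for this question, and they were turned into kernel tests in \cite{Sejdinovic2013, Liu2023}. Guella \cite{Guella2024a} characterized the radial kernels that decide whether $\Sigma[P]=0$ in all Euclidean spaces, and introduced interactions of an intermediate order $k$. General kernels are treated in \cite{Guella2024b}.

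Two obstacles remain, and no choice of kernel for $\Sigma[P]$ removes them. First, $\Sigma[P]=0$ does not imply that $P$ is decomposable when $n\geq 3$ \cite{Sejdinovic2013, Guella2026}, and the interaction of every symmetric partition lattice of order at least $3$ has the same defect \cite{Guella2026}. Second, the null hypothesis is a union of $2^{n-1}-1$ hypotheses, and the kernel tests in the literature treat them one at a time. The fastest one we know \cite{Liu2025} needs $O(2^{n}nN^{2})$ operations on a sample of size $N$. Our aim is to remove both obstacles.

Let $\Phi$ be the mean embedding of a product kernel. The natural measure of how far $P$ is from being decomposable is
\begin{equation}\label{objective}
\min_{\emptyset\neq A\subsetneq\{1,\ldots,n\}}D_{A}(P),\qquad D_{A}(P):=\|\Phi(P)-\Phi(P_{A}\times P_{A^{c}})\|,
\end{equation}
where $D_{A}^{2}$ is the HSIC between the variables in $A$ and those in $A^{c}$. We regard the vector $\Phi(P)$, which lies in a tensor product of $n$ Hilbert spaces, as a pure quantum state, and we let $E_{A}(P)$ be its unnormalized entanglement entropy across $A$. In Theorem \ref{entropy} we show that $A\mapsto E_{A}(P)$ is symmetric and submodular, and that it vanishes exactly when $P=P_{A}\times P_{A^{c}}$. For arbitrary states in infinite dimensions the entropy is not controlled by the distance to product states. For mean embeddings it is, and in Theorem \ref{hsic} we obtain
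\begin{equation}\label{objective2}
\frac{1}{14}\,D_{A}(P)^{2}\log\frac{e}{D_{A}(P)^{2}}\;\leq\; E_{A}(P)\;\leq\; 2\,D_{A}(P)^{2}\log\frac{e}{D_{A}(P)^{2}}
\end{equation}
for every $n$, $P$ and $A$. This holds for a class of kernels that we call anchored, which includes radial kernels on all Euclidean spaces.

Submodular functions can be minimized in polynomial time, and this leads to our main result, Theorem \ref{main} together with Corollary \ref{mainanchored}. There is a test of decomposability that takes $O(n^{4}N^{2}+n^{3}N^{3})$ operations, has level $\alpha$ in finite samples and, for anchored kernels, has power at least $1-\alpha$ whenever
\begin{equation}\label{objective3}
\min_{A}D_{A}(P)\geq 16\,\frac{1+\sqrt{2\log(1/\alpha)}}{\sqrt{N}}.
\end{equation}
No assumption is made on $P$, and no price is paid for the number of hypotheses. By Theorem \ref{lower}, no test, whatever its running time, improves the right side of \eqref{objective3} by more than an absolute factor. The procedure actually gives a lower confidence bound for the finest factorization of $P$, so it tests the hypotheses of all orders $k$ simultaneously. It applies to every product of integrally strictly positive definite kernels, with an explicit logarithmic factor in the separation.

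Minimizing a submodular measure of dependence is not a new idea. It was done for the Shannon mutual information in \cite{Narasimhan2004, Hidaka2018}, but without further assumptions the estimation of that quantity needs a sample of size exponential in $n$. Bogdanov and Wang \cite{Bogdanov2020} used it to split a function, given by queries, into a sum of functions of disjoint variables. Bach \cite{Bach2023} introduced von Neumann entropies into kernel methods and proved submodularity for them. His entropies are those of covariance operators, which are mixed states, and their estimation depends on the decay of the eigenvalues. What is new here is the use of the mean embedding as a pure state, and the inequality \eqref{objective2}, which makes the method statistically optimal for arbitrary probabilities.

We conclude in Section \ref{Interactions} with the first obstacle in its original form. In Theorem \ref{converse} we prove that $P$ is decomposable if and only if the Streitberg interaction of every product reweighting of $P$ is zero, and we collect all these conditions in a single measure, the cyclic interaction. It has a version of each order $k$. In Theorem \ref{order} we deduce that the property of factorizing into blocks of fewer than $k$ variables has a nonnegative criterion that is the mean of a $U$-statistic of order $2k$, and that no smaller order is possible.

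\section{Definitions}\label{Definitions}

In this section we fix the notation and state the known results that we use. Throughout the text $n\geq2$, $[n]:=\{1,\ldots,n\}$, and $X_{1},\ldots,X_{n}$ are Polish spaces with at least two points each. We write $\X_{n}:=\prod_{i=1}^{n}X_{i}$ and $\X_{A}:=\prod_{i\in A}X_{i}$. All measures are finite Borel measures, and $P_{A}$ is the marginal of $P$ on $\X_{A}$.

\begin{center}
Partitions and interactions
\end{center}

A \emph{cut} is a nonempty proper subset of $[n]$. A set $A$ \emph{separates} $i$ and $j$ if it contains exactly one of them, and it \emph{splits} a probability $P$ on $\X_{n}$ if $P=P_{A}\times P_{A^{c}}$. Thus $P$ is decomposable when some cut splits it.

For a partition $\pi$ of $[n]$ with $|\pi|$ blocks, let $P_{\pi}:=\bigtimes_{B\in\pi}P_{B}$. We write $\sigma\leq\pi$ if every block of $\sigma$ lies in a block of $\pi$. If $A$ and $B$ split $P$, then $P$ is the product of its marginals on $A\cap B$, $A\setminus B$, $B\setminus A$ and $(A\cup B)^{c}$. Hence the sets that split $P$ form a Boolean algebra. Its atoms form the \emph{finest factorization} $\pi(P)$, and $P=P_{\pi}$ if and only if $\pi(P)\leq\pi$.

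The Streitberg interaction is the signed measure
$$
\Sigma[P]:=\sum_{\pi}a_{\pi}P_{\pi},\qquad a_{\pi}:=(-1)^{|\pi|-1}(|\pi|-1)!,
$$
where the sum is over all partitions of $[n]$.

\begin{theorem}[\cite{Streitberg1990}]\label{streit}
If $P$ is decomposable, then $\Sigma[P]=0$.
\end{theorem}

\begin{center}
Kernel mean embeddings
\end{center}

A bounded continuous positive definite kernel $K$ is Integrally Strictly Positive Definite (ISPD) if $\iint K\,d\mu\,d\mu>0$ for every nonzero signed measure $\mu$. The Gaussian kernel on $\mathbb{R}^{d}$ is an example \cite{Sriperumbudur2010}. We fix real ISPD kernels $K_{i}$ on $X_{i}$ with $K_{i}(x,x)\leq1$. Their reproducing kernel Hilbert spaces are denoted by $\Hs_{i}$, and $\varphi_{i}(x):=K_{i}(x,\cdot)$. The product kernel $\prod_{i\in A}K_{i}$ has the space $\Hs_{A}:=\bigotimes_{i\in A}\Hs_{i}$, where $\Hs_{\emptyset}:=\mathbb{R}$, and we put $K:=\prod_{i=1}^{n}K_{i}$. The \emph{mean embedding} of a measure $\mu$ on $\X_{A}$ is
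$$
\Phi(\mu):=\int_{\X_{A}}\bigotimes_{i\in A}\varphi_{i}(x_{i})\,d\mu(x)\in\Hs_{A}.
$$
It satisfies $\langle f,\Phi(\mu)\rangle=\int f\,d\mu$ for $f\in\Hs_{A}$, and $\Phi(\mu\times\nu)=\Phi(\mu)\otimes\Phi(\nu)$. The first part of the next lemma is well known, see for instance \cite{Szabo2018}.

\begin{lemma}\label{rankone}
A product of ISPD kernels is ISPD, so $\Phi$ is injective. A set $A$ splits a probability $P$ if and only if $\Phi(P)=u\otimes v$ for some $u\in\Hs_{A}$ and $v\in\Hs_{A^{c}}$.
\end{lemma}

\begin{proof}
If $\Phi(\mu)=0$, then $\int\prod_{i}f_{i}(x_{i})\,d\mu=0$ for all $f_{i}\in\Hs_{i}$. For fixed $f_{2},\ldots,f_{n}$, the first marginal of $(\prod_{i\geq2}f_{i})\mu$ has embedding zero, so it is the zero measure. Hence the identity remains true when $f_{1}$ is any indicator function. Repeating this in each coordinate, we find that $\mu$ vanishes on all rectangles.

If $A$ splits $P$, then $\Phi(P)=\Phi(P_{A})\otimes\Phi(P_{A^{c}})$. Conversely, let $\Phi(P)=u\otimes v$. This vector is nonzero, so there is $g\in\Hs_{A^{c}}$ with $\langle g,v\rangle=1$, and then $u=\Phi(\mu)$ for $\mu:=(gP)_{A}$. In the same way $v=\Phi(\nu)$ for a measure $\nu$ on $\X_{A^{c}}$. By injectivity $P=\mu\times\nu$, and therefore $P=P_{A}\times P_{A^{c}}$.
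\end{proof}

Let $\hP:=N^{-1}\sum_{a=1}^{N}\delta_{z^{a}}$ be the empirical probability of independent observations $z^{1},\ldots,z^{N}$ with law $P$. The random variable $\|\Phi(\hP)-\Phi(P)\|$ has second moment at most $1/N$, and it changes by at most $2/N$ when one observation is replaced. By the bounded differences inequality \cite{McDiarmid1989}, for $\alpha\in(0,1)$ the event
\begin{equation}\label{concentration}
\|\Phi(\hP)-\Phi(P)\|\leq\eps_{N,\alpha}:=\frac{1+\sqrt{2\log(1/\alpha)}}{\sqrt{N}}
\end{equation}
has probability at least $1-\alpha$.

\begin{center}
Submodular functions
\end{center}

A real function $S$ on the subsets of $[n]$ is \emph{symmetric} if $S(A)=S(A^{c})$, and \emph{submodular} if
$$
S(A\cup B)+S(A\cap B)\leq S(A)+S(B),\qquad A,B\subset[n].
$$
The following result is the strong subadditivity of the von Neumann entropy.

\begin{theorem}[\cite{LiebRuskai1973}]\label{ssa}
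Let $W$ be a positive operator of trace one on a tensor product of $n$ finite dimensional Hilbert spaces, and let $W_{A}$ be its partial trace over the factors in $A^{c}$. Then $A\mapsto-\operatorname{tr}(W_{A}\log W_{A})$ is submodular.
\end{theorem}

\begin{theorem}[\cite{Queyranne1998, Schrijver2000}]\label{minimization}
A symmetric submodular function can be minimized over all cuts with $O(n^{3})$ evaluations and arithmetic operations. Any submodular function can be minimized over all subsets with a number of evaluations and arithmetic operations that is polynomial in $n$.
\end{theorem}

We count operations as is usual for kernel methods. An arithmetic operation, a square root, a logarithm or an evaluation of $K_{i}$ has unit cost, and the diagonalization of a symmetric $N\times N$ matrix costs $O(N^{3})$.

\section{The entropy of a kernel mean embedding}\label{Entropy}

Let $P$ be a probability on $\X_{n}$ and $A\subset[n]$. We identify $\Phi(P)\in\Hs_{A}\otimes\Hs_{A^{c}}$ with the Hilbert Schmidt operator $T_{A}:\Hs_{A^{c}}\to\Hs_{A}$ given by $\langle f,T_{A}g\rangle=\int fg\,dP$. Let $T_{A}=\sum_{j}s_{j}\,u_{j}\otimes v_{j}$ be its singular value decomposition, with $s_{1}\geq s_{2}\geq\ldots$. The number
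$$
m(P):=\sum_{j}s_{j}^{2}=\|\Phi(P)\|^{2}=\iint K\,dP\,dP\in(0,1]
$$
does not depend on $A$. What distinguishes mean embeddings from arbitrary tensors is the bound
\begin{equation}\label{nuclear}
\sum_{j}s_{j}=\int\sum_{j}u_{j}(x_{A})v_{j}(x_{A^{c}})\,dP(x)\leq1,
\end{equation}
which holds for all $A$ at once. Indeed, $\sum_{j}u_{j}(x_{A})^{2}\leq1$ and $\sum_{j}v_{j}(x_{A^{c}})^{2}\leq1$ by Bessel's inequality.

\begin{definition}
The entropy and the residual of $P$ across $A$ are
$$
E_{A}(P):=\sum_{j:\,s_{j}>0}s_{j}^{2}\log\frac{m(P)}{s_{j}^{2}},\qquad \rho_{A}(P):=\Big(\sum_{j\geq2}s_{j}^{2}\Big)^{1/2}.
$$
\end{definition}

The residual is the distance from $\Phi(P)$ to the set of all tensors $u\otimes v$ in $\Hs_{A}\otimes\Hs_{A^{c}}$. Consequently, with $D_{A}$ as in \eqref{objective},
\begin{equation}\label{rholip}
\rho_{A}(P)\leq D_{A}(P),\qquad|\rho_{A}(P)-\rho_{A}(Q)|\leq\|\Phi(P)-\Phi(Q)\|.
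\end{equation}
Also, $\rho_{A}(P)^{2}\leq s_{1}(1-s_{1})\leq1/4$ by \eqref{nuclear}.

\begin{theorem}\label{entropy}
Let $P,Q$ be probabilities on $\X_{n}$ and $A\subset[n]$. The entropy has the following properties:
\begin{enumerate}
\item[$(i)$] The conditions $E_{A}(P)=0$, $\rho_{A}(P)=0$ and $P=P_{A}\times P_{A^{c}}$ are equivalent.
\item[$(ii)$] If $\rho:=\rho_{A}(P)>0$ and $m:=m(P)$, then
$$
\rho^{2}\max\Big\{1,\log\frac{m}{\rho^{2}}\Big\}\leq E_{A}(P)\leq\rho^{2}\log\frac{em}{\rho^{4}}.
$$
\item[$(iii)$] $|E_{A}(P)-E_{A}(Q)|\leq8\|\Phi(P)-\Phi(Q)\|$.
\item[$(iv)$] The function $A\mapsto E_{A}(P)$ is symmetric and submodular.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $E_{A}(P)$ and $\rho_{A}(P)$ vanish exactly when $T_{A}$ has rank one, so $(i)$ follows from Lemma \ref{rankone}.

For $(ii)$, note that all terms of $E_{A}(P)$ are nonnegative. Since $s_{j}\leq\rho$ for $j\geq2$, we have $E_{A}(P)\geq\rho^{2}\log(m/\rho^{2})$. Since $s_{j}\leq s_{1}$ for all $j$, we also have $E_{A}(P)\geq m\log(m/s_{1}^{2})\geq m-s_{1}^{2}=\rho^{2}$. For the upper bound, the first term satisfies $s_{1}^{2}\log(m/s_{1}^{2})\leq m-s_{1}^{2}=\rho^{2}$. The numbers $s_{j}^{2}/\rho^{2}$, $j\geq2$, add up to one. Summing over the $j\geq 2$ with $s_{j}>0$, Jensen's inequality and \eqref{nuclear} give
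\begin{align*}
\sum_{j\geq2}s_{j}^{2}\log\frac{m}{s_{j}^{2}}&=\rho^{2}\log m+2\rho^{2}\sum_{j\geq2}\frac{s_{j}^{2}}{\rho^{2}}\log\frac{1}{s_{j}}\\
&\leq\rho^{2}\log m+2\rho^{2}\log\Big(\sum_{j\geq2}\frac{s_{j}}{\rho^{2}}\Big)\leq\rho^{2}\log\frac{m}{\rho^{4}}.
\end{align*}

For $(iii)$, let $\chi(s):=-s^{2}\log s^{2}$, so that $E_{A}(P)=\sum_{j}\chi(s_{j})-\chi(\|\Phi(P)\|)$. On $(0,1]$ the function $|\chi'(s)|/\sqrt{s}=2\sqrt{s}\,|1+2\log s|$ has maximum $8e^{-5/4}<3$. Let $s_{j}'$ be the singular values associated with $Q$, and $\Delta:=\|\Phi(P)-\Phi(Q)\|$. Mirsky's inequality \cite{Mirsky1960}, which passes from matrices to Hilbert Schmidt operators by finite rank approximation, states that $\sum_{j}(s_{j}-s_{j}')^{2}\leq\Delta^{2}$. By the Cauchy Schwarz inequality and \eqref{nuclear},
$$
|E_{A}(P)-E_{A}(Q)|\leq3\sum_{j}\sqrt{s_{j}+s_{j}'}\,|s_{j}-s_{j}'|+3\Delta\leq(3\sqrt{2}+3)\Delta\leq8\Delta.
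$$

For $(iv)$, symmetry holds because $T_{A^{c}}=T_{A}^{*}$. If $P$ has finite support, then $\Phi(P)$ lies in a tensor product of finite dimensional subspaces of the $\Hs_{i}$. Let $W$ be the orthogonal projection onto the line spanned by $\Phi(P)$. Its partial trace is $W_{A}=T_{A}T_{A}^{*}/m(P)$, whose nonzero eigenvalues are the $s_{j}^{2}/m(P)$. Hence $E_{A}(P)=-m(P)\operatorname{tr}(W_{A}\log W_{A})$, which is submodular by Theorem \ref{ssa}. For a general $P$, Equation \eqref{concentration} provides finitely supported probabilities whose embeddings converge to $\Phi(P)$, and we pass to the limit with $(iii)$.
\end{proof}

\begin{remark}
The ISPD hypothesis cannot be weakened. Suppose that $\nu_{1}\neq0$ is a measure on $X_{1}$ with embedding zero. After scaling $\nu_{1}$, choose a probability $Q_{1}\geq|\nu_{1}|$ that is not a multiple of $\nu_{1}$. For $i\geq2$ let $Q_{i}:=(\delta_{a_{i}}+\delta_{b_{i}})/2$ and $\nu_{i}:=(\delta_{a_{i}}-\delta_{b_{i}})/2$, where $a_{i}\neq b_{i}$. The probability $\bigtimes_{i}Q_{i}+\bigtimes_{i}\nu_{i}$ has rank two across every cut, so it is indecomposable, but it has the same embedding as $\bigtimes_{i}Q_{i}$.
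\end{remark}

To compare the entropy with the HSIC, we need to control the operation of taking marginals.

\begin{definition}
The kernel $K$ is anchored if there are constants $\gamma_{i}>0$, with $\prod_{i=1}^{n}\gamma_{i}\geq1/4$, such that each kernel $K_{i}-\gamma_{i}$ is positive definite.
\end{definition}

Any ISPD kernels $\kappa_{i}$ with $\kappa_{i}(x,x)\leq1$ produce an anchored kernel by
\begin{equation}\label{anchoring}
K_{i}:=1-\frac{1}{n}+\frac{\kappa_{i}}{n},
\end{equation}
because $(1-1/n)^{n}\geq1/4$. With Gaussian $\kappa_{i}$ we obtain the radial kernel
\begin{equation}\label{radial}
K(x,y)=\prod_{i=1}^{n}\Big(1-\frac{1}{n}+\frac{e^{-\|x_{i}-y_{i}\|^{2}}}{n}\Big),
\end{equation}
which works in all Euclidean spaces and belongs to the class studied in \cite[Section 5]{Guella2024a}. In what follows we use the function $\psi(u):=u\log(e/u)$, with $\psi(0):=0$, which is increasing on $[0,1]$.

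\begin{theorem}\label{hsic}
If $K$ is anchored, then for every probability $P$ and every $A\subset[n]$ it holds that $m(P)\geq1/4$, that $\rho_{A}(P)\leq D_{A}(P)\leq2\rho_{A}(P)\leq 1$, and that
$$
\frac{1}{14}\,\psi(D_{A}(P)^{2})\leq E_{A}(P)\leq2\,\psi(D_{A}(P)^{2}).
$$
\end{theorem}

\begin{proof}
We write $m,\rho,D,E$ for the four quantities. Since $K_{i}-\gamma_{i}$ is positive definite, we have $\gamma_{i}\leq1$, and the constant function $1$ belongs to $\Hs_{i}$ with $\|1\|^{2}\leq1/\gamma_{i}$ \cite{Aronszajn1950}. Thus the constant functions $\mathbf{1}_{A}\in\Hs_{A}$ satisfy
\begin{equation}\label{constants}
\|\mathbf{1}_{A}\|\leq2,\qquad\|\mathbf{1}_{A}\|\,\|\mathbf{1}_{A^{c}}\|\leq2.
\end{equation}
From $1=\langle\mathbf{1}_{[n]},\Phi(P)\rangle\leq2\sqrt{m}$ we obtain $m\geq1/4$.

Put $p_{j}:=\langle u_{j},\mathbf{1}_{A}\rangle$ and $q_{j}:=\langle v_{j},\mathbf{1}_{A^{c}}\rangle$. Then
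$$
\Phi(P_{A})=\sum_{i}s_{i}q_{i}u_{i},\qquad\Phi(P_{A^{c}})=\sum_{j}s_{j}p_{j}v_{j},\qquad1=\sum_{j}s_{j}p_{j}q_{j}.
$$
Multiplying $\Phi(P)$ by the last sum, we get
\begin{align*}
\Phi(P)-\Phi(P_{A})\otimes\Phi(P_{A^{c}})&=\sum_{i,j}s_{i}s_{j}\,(p_{j}q_{j}\,u_{i}\otimes v_{i}-p_{j}q_{i}\,u_{i}\otimes v_{j})\\
&=\sum_{i<j}s_{i}s_{j}\,(p_{j}u_{i}-p_{i}u_{j})\otimes(q_{j}v_{i}-q_{i}v_{j}).
\end{align*}
As an operator, this is $J_{p}^{*}MJ_{q}$. Here $M$ is the diagonal operator with entries $s_{i}s_{j}$ on the $\ell^{2}$ space of pairs $i<j$, the operator $J_{p}$ sends $f\in\Hs_{A}$ to $(p_{j}\langle f,u_{i}\rangle-p_{i}\langle f,u_{j}\rangle)_{i<j}$, and $J_{q}$ is defined in the same way on $\Hs_{A^{c}}$. By Lagrange's identity and Bessel's inequality,
$$
\|J_{p}f\|^{2}\leq\sum_{j}p_{j}^{2}\sum_{i}\langle f,u_{i}\rangle^{2}\leq\|\mathbf{1}_{A}\|^{2}\|f\|^{2},
$$
and similarly $\|J_{q}\|\leq\|\mathbf{1}_{A^{c}}\|$. Hence $D^{2}\leq4\sum_{i<j}s_{i}^{2}s_{j}^{2}\leq4m\rho^{2}\leq4\rho^{2}\leq1$. The inequality $\rho\leq D$ is part of \eqref{rholip}.

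For the last assertion we may assume that $\rho>0$. By Theorem \ref{entropy} $(ii)$, we have $E\leq2\psi(\rho^{2})\leq2\psi(D^{2})$. On the other hand,
$$
\log\frac{e}{\rho^{2}}\leq1+\log4+\log\frac{m}{\rho^{2}}\leq(2+\log4)\max\Big\{1,\log\frac{m}{\rho^{2}}\Big\}.
$$
Therefore $\psi(D^{2})\leq4\rho^{2}\log(e/\rho^{2})\leq4(2+\log4)E\leq14E$.
\end{proof}

The logarithm appears on both sides of Theorem \ref{hsic}, so it cancels when the entropy is compared with a threshold. We conclude the section with a form of this observation that does not require an anchored kernel. Define
$$
\ell(P):=\log\frac{e}{m(P)}\geq1.
$$

\begin{lemma}\label{threshold}
Let $Q$ be a probability on $\X_{n}$, $A\subset[n]$ and $0<\eps\leq1$.
\begin{enumerate}
\item[$(i)$] If $\rho_{A}(Q)\leq\eps$, then $E_{A}(Q)\leq2\psi(\eps^{2})$.
\item[$(ii)$] If $\rho_{A}(Q)\geq3\eps\sqrt{\ell(Q)}$, then $E_{A}(Q)>2\psi(\eps^{2})$.
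\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{entropy} gives $E_{A}(Q)\leq2\psi(\rho_{A}(Q)^{2})$, which proves $(i)$. For $(ii)$, put $m:=m(Q)$, $\ell:=\ell(Q)$, $u:=9\ell\eps^{2}$ and $L:=\max\{1,\log(m/u)\}$. The function $t\mapsto t\max\{1,\log(m/t)\}$ is increasing on $(0,\infty)$, so Theorem \ref{entropy} gives $E_{A}(Q)\geq9\ell\eps^{2}L$. Since $\log\ell\leq\ell-1$ and $\ell,L\geq1$,
$$
\log\frac{e}{\eps^{2}}=\ell+\log\frac{m}{u}+\log(9\ell)\leq2\ell+L+(\log9-1)\leq(2+\log9)\,\ell L.
$$
The result follows because $2(2+\log9)<9$.
\end{proof}

\section{Decomposability tests in polynomial time}\label{Tests}

Let $z^{1},\ldots,z^{N}$ be a sample with empirical probability $\hP$. Fix $\alpha\in(0,1)$ such that $\eps:=\eps_{N,\alpha}\leq1$.

\begin{definition}\label{estimator}
We write $i\sim j$ if $E_{A}(\hP)>2\psi(\eps^{2})$ for every set $A$ that separates $i$ and $j$. The classes of this relation form a partition $\hpi$ of $[n]$. The entropy test rejects decomposability when $\hpi$ has a single block, that is, when
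$$
\min_{A\text{ a cut}}E_{A}(\hP)>2\psi(\eps^{2}).
$$
\end{definition}

The relation is transitive, because a set that separates $i$ and $l$ separates either $i$ and $j$ or $j$ and $l$.

\begin{lemma}\label{time}
A cut that minimizes $E_{A}(\hP)$, and hence the entropy test, can be computed with $O(n^{4}N^{2}+n^{3}N^{3})$ operations. The partition $\hpi$ can be computed with a number of operations that is polynomial in $n$ and $N$.
\end{lemma}

\begin{proof}
Let $U_{A}:\mathbb{R}^{N}\to\Hs_{A}$ send the $a$-th basis vector to $\bigotimes_{i\in A}\varphi_{i}(z_{i}^{a})$. The matrix $G_{A}:=U_{A}^{*}U_{A}$ has entries $\prod_{i\in A}K_{i}(z_{i}^{a},z_{i}^{b})$, and the operator associated with $\hP$ is $T_{A}=N^{-1}U_{A}U_{A^{c}}^{*}$. Therefore the nonzero $s_{j}^{2}$ are the nonzero eigenvalues of
$$
N^{-2}\,G_{A}^{1/2}G_{A^{c}}G_{A}^{1/2},
$$
and one value $E_{A}(\hP)$ costs $O(nN^{2}+N^{3})$ operations. The first claim follows from Theorem \ref{entropy} $(iv)$ and Theorem \ref{minimization}. To decide whether $i\sim j$, we minimize the submodular function $B\mapsto E_{B\cup\{i\}}(\hP)$ over the subsets of $[n]\setminus\{i,j\}$.
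\end{proof}

We now prove the main result of the text.

\begin{theorem}\label{main}
Let $P$ be any probability on $\X_{n}$, and let the observations be independent with law $P$. On the event \eqref{concentration}, which has probability at least $1-\alpha$, the following statements hold:
\begin{enumerate}
\item[$(i)$] Every set $A$ that splits $P$ satisfies $E_{A}(\hP)\leq2\psi(\eps^{2})$. Consequently $\hpi\leq\pi(P)$.
\item[$(ii)$] Every set $A$ with $\rho_{A}(P)\geq5\eps\sqrt{\ell(P)}$ satisfies $E_{A}(\hP)>2\psi(\eps^{2})$.
\item[$(iii)$] If $\rho_{A}(P)\geq5\eps\sqrt{\ell(P)}$ for every $A$ that does not split $P$, then $\hpi=\pi(P)$.
\end{enumerate}
In particular, the entropy test has level $\alpha$, and its power is at least $1-\alpha$ when $\rho_{A}(P)\geq5\eps\sqrt{\ell(P)}$ for every cut $A$. If we take $\alpha=N^{-2}$, then for every $P$, almost surely, $\hpi=\pi(P)$ for all large $N$.
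\end{theorem}

\begin{proof}
If $A$ splits $P$, then $\rho_{A}(\hP)\leq\eps$ by \eqref{rholip}, and Lemma \ref{threshold} $(i)$ applies. Two indices in different blocks of $\pi(P)$ are separated by such a set, so they are in different blocks of $\hpi$. This proves $(i)$.

Suppose that $\rho_{A}(P)\geq5\eps\sqrt{\ell(P)}$. Then $\|\Phi(P)\|\geq\rho_{A}(P)\geq5\eps$, so $\|\Phi(\hP)\|\geq\frac{4}{5}\|\Phi(P)\|$ and
$$
\ell(\hP)\leq\ell(P)+\log\frac{25}{16}\leq\frac{16}{9}\,\ell(P).
$$
By \eqref{rholip},
$$
\rho_{A}(\hP)\geq5\eps\sqrt{\ell(P)}-\eps\geq4\eps\sqrt{\ell(P)}\geq3\eps\sqrt{\ell(\hP)},
$$
and Lemma \ref{threshold} $(ii)$ proves $(ii)$.

A set that separates two indices of the same block of $\pi(P)$ does not split $P$, so $(iii)$ follows from $(i)$ and $(ii)$. Finally, $\eps_{N,N^{-2}}\to0$, and $\rho_{A}(P)>0$ whenever $A$ does not split $P$. Thus the hypothesis of $(iii)$ holds for large $N$, and the Borel Cantelli lemma gives the last assertion.
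\end{proof}

Statement $(i)$ says that $\hpi$ is a lower confidence bound for $\pi(P)$. Let $\mathcal{T}$ be a family of partitions that is closed under refinement, and reject the hypothesis that $P=P_{\pi}$ for some $\pi\in\mathcal{T}$ when $\hpi\notin\mathcal{T}$. These tests have level $\alpha$ simultaneously for all $\mathcal{T}$. They cover joint independence, the existence of a variable that is independent of all the others, factorization into blocks of fewer than $k$ variables, and the hypotheses attached to all the lattices in \cite{Guella2026}.

For anchored kernels the factor $\ell(P)$ is bounded, and everything can be expressed in terms of the HSIC.

\begin{corollary}\label{mainanchored}
Suppose that $K$ is anchored.
\begin{enumerate}
\item[$(i)$] The entropy test has power at least $1-\alpha$ against every $P$ such that $D_{A}(P)\geq16\eps$ for all cuts $A$. In particular, this holds if $\|\Phi(P)-\Phi(Q)\|\geq16\eps$ for every decomposable probability $Q$.
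\item[$(ii)$] For every $P$, on the event \eqref{concentration},
$$
\hpi\leq\pi(P)\quad\text{and}\quad\|\Phi(P)-\Phi(P_{\hpi})\|\leq32(|\hpi|-1)\eps.
$$
\item[$(iii)$] For every sample, the cut $\widehat{A}$ computed in Lemma \ref{time} satisfies
$$
D_{\widehat{A}}(\hP)\leq10\min_{A\text{ a cut}}D_{A}(\hP).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{hsic}, every probability satisfies $\sqrt{\ell}\leq\sqrt{1+\log4}<8/5$. If $D_{A}(P)\geq16\eps$, then $\rho_{A}(P)\geq8\eps\geq5\eps\sqrt{\ell(P)}$. This proves $(i)$. It also shows that, on the event \eqref{concentration}, every set $A$ with $E_{A}(\hP)\leq2\psi(\eps^{2})$ has $D_{A}(P)<16\eps$.

Such sets are unions of blocks of $\hpi$, and any two blocks of $\hpi$ are separated by one of them. Hence we can pass from the partition $\{[n]\}$ to $\hpi$ in $|\hpi|-1$ steps, each of which replaces one block $B$ by $B\cap A$ and $B\setminus A$ for such a set $A$. The measure $P_{B}-P_{B\cap A}\times P_{B\setminus A}$ is the marginal of $P-P_{A}\times P_{A^{c}}$ on $\X_{B}$. Taking this marginal contracts the embedding with $\mathbf{1}_{B^{c}}$, so by \eqref{constants} the result has norm at most $32\eps$. The marginals of $P$ on the other blocks have embeddings of norm at most one. Thus each step moves the embedding by at most $32\eps$, which proves $(ii)$.

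For $(iii)$, let $r$ be the minimum of $\rho_{A}(\hP)$ over all cuts. If $r=0$, both sides vanish by Theorem \ref{entropy} $(i)$. Otherwise Lemma \ref{threshold} $(i)$ gives $E_{\widehat{A}}(\hP)\leq2\psi(r^{2})$, and then Lemma \ref{threshold} $(ii)$ gives $\rho_{\widehat{A}}(\hP)<24r/5$. By Theorem \ref{hsic}, $D_{\widehat{A}}(\hP)\leq10r\leq10\min_{A}D_{A}(\hP)$.
\end{proof}

Next we show that the separation in these results is optimal. The hypothesis on the kernel is satisfied by \eqref{radial} and by the Gaussian kernel.

\begin{theorem}\label{lower}
Suppose that each $X_{i}$ has points $a_{i},b_{i}$ with
$$
K_{i}(a_{i},a_{i})=K_{i}(b_{i},b_{i})=1,\qquad0\leq c_{i}:=K_{i}(a_{i},b_{i})\leq1-\frac{1}{2n}.
$$
Let $0<\alpha<1/4$ and $N\geq n\log(1/(4\alpha))$. Then there is a probability $P$, with $m(P)\geq1/4$ and
$$
\rho_{A}(P)\geq\frac{1}{26}\sqrt{\frac{\log(1/(4\alpha))}{N}}\quad\text{for every cut }A,
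$$
against which every test of decomposability of level $\alpha$ based on $N$ observations has power less than $1-\alpha$.
\end{theorem}

\begin{proof}
We label the points $a_{i},b_{i}$ by $+1$ and $-1$. Write $[n]$ as a disjoint union $L\cup R$ with $|L|,|R|\geq n/3$, and put $\theta:=\sqrt{\log(1/(4\alpha))/N}$, so that $\theta^{2}\leq1/n$. For $t\in\{0,\theta\}$, let the signs $(\xi,\zeta)$ have probabilities $(1+t\xi\zeta)/4$, and let $P^{t}$ be the law of the point with $x_{i}=\xi$ for $i\in L$ and $x_{i}=\zeta$ for $i\in R$. Then $P^{0}$ is decomposable, and we take $P:=P^{\theta}$.

The Kullback Leibler divergence of $P^{\theta}$ from $P^{0}$ is at most $\log(1+\theta^{2})<\theta^{2}$. By the Bretagnolle Huber inequality \cite[Lemma 2.6]{Tsybakov2009}, the two error probabilities of any test between them add up to more than $e^{-N\theta^{2}}/2=2\alpha$. This proves the claim about the power. Also $m(P)\geq1/4$, because $P$ has four atoms, on which $K$ is nonnegative with diagonal one.

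It remains to bound $\rho_{A}(P)$. There are orthonormal vectors $e_{i}^{0},e_{i}^{1}\in\Hs_{i}$ such that
$$
\varphi_{i}(\pm1)=\sqrt{\frac{1+c_{i}}{2}}\,e_{i}^{0}\pm\sqrt{\frac{1-c_{i}}{2}}\,e_{i}^{1}.
$$
For $S\subset[n]$, let $e_{S}$ be the tensor product that has the factor $e_{i}^{1}$ for $i\in S$ and $e_{i}^{0}$ otherwise. Let $\nu$ be the law of a random set that contains each $i$ independently with probability $(1-c_{i})/2$. Then
$$
\Phi(P)=\sum_{S\subset[n]}\sqrt{\nu(S)}\,M(S)\,e_{S},\qquad M(S):=\int\prod_{i\in S}x_{i}\,dP(x).
$$
Here $M(S)$ equals $1$ if $|S\cap L|$ and $|S\cap R|$ are both even, $\theta$ if both are odd, and $0$ otherwise. Under $\nu$, the number $|S\cap B|$ is odd with probability $(1-\prod_{i\in B}c_{i})/2$. This is always at most $1/2$. It is at least $1/(4n)$ if $B\neq\emptyset$, and at least $(1-e^{-1/12})/2>1/26$ if $|B|\geq n/6$.

Fix a cut $A$. Since $M(S)=0$ when $|S|$ is odd, $T_{A}$ is the orthogonal direct sum of two operators $T^{0}$ and $T^{1}$, which collect the terms with $|S\cap A|$ and $|S\setminus A|$ both even and both odd, respectively. Therefore, in the Hilbert Schmidt norm,
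$$
\rho_{A}(P)^{2}=\|T^{0}\|^{2}+\|T^{1}\|^{2}-s_{1}^{2}\geq\min\{\|T^{0}\|^{2},\|T^{1}\|^{2}\}.
$$
The parities of $S$ on $L\cap A$, $L\setminus A$, $R\cap A$ and $R\setminus A$ are independent. The event that all four are even gives $\|T^{0}\|^{2}\geq1/16$. Suppose that $L\cap A$ and $L\setminus A$ are both nonempty. One of them has at least $n/6$ elements, and the event that $S$ is odd on these two sets and even on the other two gives
$$
\|T^{1}\|^{2}\geq\frac{1}{26}\cdot\frac{1}{4n}\cdot\frac{1}{4}\geq\frac{\theta^{2}}{26^{2}}.
$$
The same argument applies if $R\cap A$ and $R\setminus A$ are both nonempty. In the remaining case $A$ is $L$ or $R$, and the event that $S$ is odd on both gives $\|T^{1}\|^{2}\geq\theta^{2}/26^{2}$. Hence $\rho_{A}(P)\geq\theta/26$.
\end{proof}

The kernel distance from $P$ to the decomposable probabilities is at least $\min_{A}\rho_{A}(P)$. So for the kernel \eqref{radial}, $\alpha\leq1/8$ and $N\geq n\log(1/(4\alpha))$, the least distance at which both errors can be kept below $\alpha$ is $\sqrt{\log(1/\alpha)/N}$ up to absolute constants, and the entropy test attains it.

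\begin{remark}
For the kernel \eqref{anchoring}, expanding the product gives
$$
D_{A}(P)^{2}=\sum_{F\subset[n]}n^{-|F|}\Big(1-\frac{1}{n}\Big)^{n-|F|}\,\mathrm{HSIC}_{\kappa}(F\cap A,F\setminus A),
$$
where the last factor is the HSIC between the two groups for the products of the kernels $\kappa_{i}$. Suppose that for each cut this factor is at least $\beta$ for some $F$ with $|F|\leq r$. Then $D_{A}(P)^{2}\geq\beta/(4n^{r})$, and $O(n^{r}\beta^{-1}\log(e/\alpha))$ observations suffice. The test does not need to know $r$ or the sets $F$. We do not claim that it is optimal within such a submodel.
\end{remark}

\begin{remark}
The factor $\ell(P)$ in Theorem \ref{main} may also be bounded for kernels that are not anchored. For the Gaussian kernel $e^{-\|x-y\|^{2}/(2\sigma^{2})}$, where $\sigma$ is at least a median of the distance between two independent observations, we have $m(P)\geq e^{-1/2}/2>1/4$. We do not know whether a polynomial time test can avoid this factor for all kernels and all probabilities.
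\end{remark}

\section{Probability interactions that characterize decomposability}\label{Interactions}

The entropy is not a polynomial in $P$, unlike the HSIC and the energy of the Streitberg interaction. In this section we determine what polynomials can do. Everything rests on the next lemma, which uses the standard fact that the factors of a multilinear form depend on disjoint variables (see for instance \cite{Shpilka2010}). For bounded measurable functions $w_{i}:X_{i}\to\mathbb{C}$ and $L\subset[n]$, let
$$
f_{L}(w):=\int_{\X_{n}}\prod_{j\notin L}w_{j}(x_{j})\,dP(x).
$$

\begin{lemma}\label{weights}
If $B$ is a block of $\pi(P)$ with at least two elements, then there are complex simple functions $w_{1},\ldots,w_{n}$ such that $f_{\emptyset}(w)=0$ and $f_{\{i\}}(w)\neq0$ for every $i\in B$.
\end{lemma}

\begin{proof}
By taking $w_{i}=1$ for $i\notin B$ and replacing $P$ by $P_{B}$, we may assume that $B=[n]$. For each cut $A$, choose a rectangle on which $P$ and $P_{A}\times P_{A^{c}}$ differ. Let $V_{i}$ be the complex span of the constant $1$ and of the indicators of the $i$-th sides of these rectangles. Then $f:=f_{\emptyset}$ is a multilinear form on the finite dimensional space $\prod_{i}V_{i}$, and $f(1,\ldots,1)=1$.

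We claim that $f$ is an irreducible polynomial. Suppose that $f=gh$ with $g$ and $h$ nonconstant. The degree in the coordinates of $w_{i}$ is additive under products and equals one for $f$, so $w_{i}$ occurs in exactly one of the factors. Thus $f(w)=g(w_{A})h(w_{A^{c}})$ for a cut $A$, and consequently $f(w)=f(w_{A},1)f(1,w_{A^{c}})$. This contradicts the choice of the rectangle for $A$.

Each $f_{\{i\}}$ is a nonzero polynomial of degree $n-1$, so it is not divisible by $f$. As $f$ is irreducible, it divides no power of $\prod_{i}f_{\{i\}}$. By Hilbert's Nullstellensatz, this product is nonzero at some zero of $f$.
\end{proof}

We use two constructions. A \emph{product reweighting} of $P$ is a probability
$$
dP^{w}(x):=\frac{1}{f_{\emptyset}(w)}\prod_{i=1}^{n}w_{i}(x_{i})\,dP(x),
$$
where the $w_{i}$ are strictly positive simple functions.

For the second one, let $F\subset[n]$ with $|F|=k\geq2$, and let $\omega$ be a primitive $k$-th root of unity. We write the points of $(\X_{n})^{k}$ as arrays $x=(x_{i}^{a})$, with $i\in[n]$ and $a\in\mathbb{Z}_{k}$. For $c\in\mathbb{Z}_{k}^{n}$, the map $(\sigma_{c}x)_{i}^{a}:=x_{i}^{a+c_{i}}$ rotates the $k$ copies of each variable separately. Put $c(F):=\sum_{i\in F}c_{i}$.

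\begin{definition}
The cyclic interaction of $P$ on $F$ is the complex measure on $(\X_{n})^{k}$
$$
\Gamma_{F}[P]:=\frac{1}{k^{n}}\sum_{c\in\mathbb{Z}_{k}^{n}}\omega^{c(F)}\,(\sigma_{c})_{*}P^{\times k}.
$$
\end{definition}

The roots of unity come from Good's formula for cumulants \cite{Good1975}, which says that the marginal of $\Gamma_{[n]}[P]$ on one copy of $\X_{n}$ is $n^{1-n}\Sigma[P]$. Both constructions have relatives in quantum information. Cumulants averaged over local unitary maps are related to separability in \cite{Mitchison2010}, and permutations of copies within each subsystem are used to locate product cuts in \cite{Bouland2024}.

\begin{theorem}\label{converse}
Let $P$ be a probability on $\X_{n}$ and $F\subset[n]$ with $|F|=k\geq2$. The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] The set $F$ is not contained in a block of $\pi(P)$.
\item[$(ii)$] $\Sigma[(P^{w})_{F}]=0$ for every product reweighting $P^{w}$.
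\item[$(iii)$] $\Gamma_{F}[P]=0$.
\end{enumerate}
In particular, $P$ is decomposable if and only if $\Sigma[P^{w}]=0$ for every product reweighting, and if and only if $\Gamma_{[n]}[P]=0$.
\end{theorem}

\begin{proof}
If $(i)$ holds, some set $A$ with $0<|A\cap F|<k$ splits $P$. It also splits every $P^{w}$, so $(P^{w})_{F}$ is decomposable and $(ii)$ follows from Theorem \ref{streit}. Further, $P^{\times k}=P_{A}^{\times k}\times P_{A^{c}}^{\times k}$ is invariant under $\sigma_{b}$, where $b\in\mathbb{Z}_{k}^{n}$ is the indicator vector of $A$. Replacing $c$ by $c+b$ in the definition gives $\Gamma_{F}[P]=\omega^{|A\cap F|}\Gamma_{F}[P]$, which proves $(iii)$.

Now suppose that $F$ is contained in a block, and let $w^{*}$ be given by Lemma \ref{weights} for that block. We show that $(ii)$ and $(iii)$ fail.

Let $V_{i}$ be the complex span of the indicators of the level sets of $w_{i}^{*}$, and consider the polynomial
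$$
R(w):=\sum_{\pi}a_{\pi}\,f_{\emptyset}(w)^{k-|\pi|}\prod_{L\in\pi}f_{L}(w),\qquad w\in\prod_{i=1}^{n}V_{i},
$$
where $\pi$ runs over the partitions of $F$. At $w^{*}$ only the partition into singletons contributes, so $R(w^{*})=(-1)^{k-1}(k-1)!\prod_{i\in F}f_{\{i\}}(w^{*})\neq0$. A nonzero polynomial does not vanish on the whole positive orthant, so $R(w)\neq0$ for some strictly positive $w$. For this $w$ we have $\int\prod_{i\in L}w_{i}^{-1}\,dP^{w}=f_{L}(w)/f_{\emptyset}(w)$, and therefore
$$
\int_{\X_{F}}\prod_{i\in F}\frac{1}{w_{i}(x_{i})}\,d\Sigma[(P^{w})_{F}](x)=\frac{R(w)}{f_{\emptyset}(w)^{k}}\neq0.
$$
Thus $(ii)$ fails. For $(iii)$, define on $(\X_{n})^{k}$ the function
$$
G(x):=\prod_{i\in F}\Big[\sum_{a\in\mathbb{Z}_{k}}\omega^{a}\prod_{b\neq a}w_{i}^{*}(x_{i}^{b})\Big]\prod_{i\notin F}\prod_{b\in\mathbb{Z}_{k}}w_{i}^{*}(x_{i}^{b}).
$$
It satisfies $G\circ\sigma_{c}=\omega^{-c(F)}G$. Hence, expanding the first product,
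$$
\int G\,d\Gamma_{F}[P]=\int G\,dP^{\times k}=\sum_{a:F\to\mathbb{Z}_{k}}\omega^{\sum_{i\in F}a(i)}\prod_{b\in\mathbb{Z}_{k}}f_{a^{-1}(b)}(w^{*}).
$$
Since $f_{\emptyset}(w^{*})=0$, only the bijections contribute. The sum is then $k!\,\omega^{k(k-1)/2}\prod_{i\in F}f_{\{i\}}(w^{*})$, which is not zero.
\end{proof}

For $2\leq k\leq n$, let $\mathcal{D}_{k}$ be the set of probabilities $P$ on $\X_{n}$ such that every block of $\pi(P)$ has fewer than $k$ elements. Thus $\mathcal{D}_{2}$ is joint independence and $\mathcal{D}_{n}$ is decomposability. A \emph{criterion of order $r$} for $\mathcal{D}_{k}$ is a functional $P\mapsto\int h\,dP^{\times r}$, with $h:(\X_{n})^{r}\to\mathbb{R}$ bounded and measurable, that is zero on $\mathcal{D}_{k}$ and positive on all other probabilities. It has an unbiased estimator, the $U$-statistic with kernel $h$.

\begin{theorem}\label{order}
For $2\leq k\leq n$, the least order of a criterion for $\mathcal{D}_{k}$ is $2k$. It is attained by
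\begin{equation}\label{cyclicstatistic}
\sum_{|F|=k}\iint\prod_{i=1}^{n}\Big[\frac{1}{k}\sum_{b\in\mathbb{Z}_{k}}\omega_{i,F}^{\,b}\prod_{a\in\mathbb{Z}_{k}}K_{i}(x_{i}^{a+b},y_{i}^{a})\Big]\,dP^{\times k}(x)\,dP^{\times k}(y),
\end{equation}
where $\omega_{i,F}:=\omega$ for $i\in F$ and $\omega_{i,F}:=1$ otherwise.
\end{theorem}

\begin{proof}
We embed complex measures on $(\X_{n})^{k}$ in the complexification of $\Hs_{[n]}^{\otimes k}$. This embedding is injective by Lemma \ref{rankone}. The maps $\sigma_{c}$ act on this space by permuting tensor factors, which is a unitary representation of $\mathbb{Z}_{k}^{n}$. Its average against the character $c\mapsto\omega^{c(F)}$ is an orthogonal projection, and it sends $\Phi(P^{\times k})$ to $\Phi(\Gamma_{F}[P])$. Hence
$$
\|\Phi(\Gamma_{F}[P])\|^{2}=\langle\Phi(\Gamma_{F}[P]),\Phi(P^{\times k})\rangle,
$$
and the right side is the term of index $F$ in \eqref{cyclicstatistic}. The sum is therefore nonnegative, and by Theorem \ref{converse} it vanishes exactly on $\mathcal{D}_{k}$. Taking the real part of the integrand, we obtain a criterion of order $2k$.

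For the lower bound, choose two points in each of $X_{1},\ldots,X_{k}$, label them by $\pm1$, and keep the other variables constant. Fix distinct numbers $t_{1},\ldots,t_{k}$ in the interval $I:=(0,1/k)$, and for $t\in I$ define the probability
$$
P^{t}(\{x\}):=2^{-k}\Big(1+\sum_{i=1}^{k}(t-t_{i})x_{i}\Big),\qquad x\in\{-1,1\}^{k}.
$$
If $t=t_{i}$, then $x_{i}$ is independent of the other variables, so $P^{t}\in\mathcal{D}_{k}$. For any other $t$ and distinct $i,j\leq k$, the covariance of $x_{i}$ and $x_{j}$ is $-(t-t_{i})(t-t_{j})\neq0$, so $P^{t}\notin\mathcal{D}_{k}$. A criterion of order $r$ evaluated at $P^{t}$ is then a polynomial in $t$ of degree at most $r$, which is nonnegative on $I$ and has exactly $k$ zeros there. Each of them is at least double, so $r\geq2k$.
\end{proof}

\begin{remark}
The radial kernels of \cite{Guella2024a} can replace the product kernel in this construction. Regard $\Gamma_{F}[P]$ as a measure on $\prod_{i=1}^{n}X_{i}^{k}$. A rectangle with at least $n-k+1$ full sides has a full side with index $i\in F$. Rotating the copies of the variable $i$ preserves the rectangle and multiplies the measure by $\omega^{-1}$, so the rectangle has measure zero. Thus, for finitely supported $P$, the real and imaginary parts of $\Gamma_{F}[P]$ belong to the space $\mathcal{M}_{k}$ of \cite{Guella2024a}. On Euclidean spaces, every SPDI$_{k,n}^{\infty}$ function of that paper therefore decides whether such a $P$ belongs to $\mathcal{D}_{k}$.
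\end{remark}

\begin{remark}
For $n\geq3$, no criterion for $\mathcal{D}_{n}$, of any order, is comparable with the square of \eqref{objective}. Consider the probabilities $2^{-n}(1+x_{1}\sum_{j\geq2}t_{j}x_{j})$ on $\{-1,1\}^{n}$, which for equal $t_{j}$ are the counterexample of \cite{Guella2026}. A criterion is a polynomial in $(t_{2},\ldots,t_{n})$ that is nonnegative near the origin and vanishes when some $t_{j}=0$, so it is divisible by $\prod_{j}t_{j}^{2}$. When all $t_{j}$ equal $t$ it is $O(t^{2n-2})$, while each $D_{A}^{2}$ is a positive multiple of $t^{2}$. This is why the test of Section \ref{Tests} is based on the entropy.
\end{remark}

\end{document}
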